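\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\GK}{GKdim}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[Free group algebras]{Free group algebras in division rings of finite transcendence degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16K40, 16S10, 16P90, 16W10, 16U20}
\keywords{Division rings, free group algebra, Makar-Limanov's conjecture, left algebraic division rings, rings with involution, Gelfand--Kirillov dimension}

\begin{abstract}
Let $D$ be a division ring that is finitely generated over an uncountable center $Z$, and whose subfields have finite transcendence degree over $Z$. We prove that $D$ contains a noncommutative free group $Z$-algebra if, and only if, it is not algebraic over $Z$. The characteristic is arbitrary, and the free generators can be chosen symmetric for any given involution of $D$.

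The theorem applies to the Ore ring of fractions of every finitely generated domain of finite Gelfand--Kirillov dimension over an uncountable field. No chain condition on the domain is needed.

The main step shows that a finitely generated division ring with uncountable center which is left algebraic over a subfield of finite transcendence degree is algebraic over its center.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $D$ be a division ring with center $Z$. We call $D$ \emph{finitely generated} if it is generated, as a division ring, by $Z$ and a finite set. After Makar-Limanov found a free algebra in the Weyl skew field \cite{ML1}, the following statements were conjectured (see \cite{ML2}, \cite{S2}).
\begin{itemize}
\item[(A)] If $D$ is finitely generated and $[D:Z]=\infty$, then $D$ contains a free $Z$-algebra of rank two.
\item[(GA)] Under the same hypotheses, $D$ contains the group $Z$-algebra of a free group of rank two.
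\end{itemize}
They are equivalent when $Z$ is uncountable \cite{GS}. S\'anchez \cite{S2} asked further whether, in the presence of an involution $*$, the free generators in (GA) can be taken \emph{symmetric}, that is, fixed by $*$. We therefore consider the following property.
\begin{itemize}
\item[(F)] $D$ contains a free group $Z$-algebra of rank two and, for each involution of $D$, it contains one with symmetric free generators.
\end{itemize}

A division ring which is algebraic over its center contains no free algebra. Thus the recent countable counterexample to the Kurosh problem \cite{OA} disproves (A) and (GA) as stated. It says nothing about uncountable centers, nor about division rings that are not algebraic.

\medskip

Most of the positive results concern division rings given by a specific construction, such as Ore extensions \cite{BR1}, \cite{BG}, or group algebras and enveloping algebras \cite{S2}. The work closest to ours is that of Bell and Rogalski \cite{BR2}. Over an uncountable algebraically closed field, they proved (A) for the rings of fractions of finitely generated domains of Gelfand--Kirillov dimension less than three. For countably generated noetherian domains over such a field of characteristic zero, they showed that the ring of fractions either contains a free algebra or is left algebraic over every maximal subfield. Here $x$ is \emph{left algebraic} over a division subring $E$ if $1,x,x^2,\dotsc$ are left linearly dependent over $E$. What this second alternative implies was left open; see the problems in \cite[Section~4]{BDS}.

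We say that $D$ has \emph{finite transcendence degree} if each subfield of $D$ containing $Z$ has finite transcendence degree over $Z$. No uniform bound is required. Our main result determines which of these division rings contain free algebras.

\begin{theo}\label{theo:main}
Let $D$ be a finitely generated division ring of finite transcendence degree with uncountable center $Z$. The following statements are equivalent.
\begin{enumerate}[\rm(1)]
\item $D$ is not algebraic over $Z$.
\item $D$ contains a free $Z$-algebra of rank two.
\item $D$ satisfies {\rm(F)}.
\end{enumerate}
If $Z$ has transcendence degree at most one over an algebraically closed subfield, they hold whenever $D$ is not commutative.
\end{theo}

\begin{theo}\label{theo:GK}
Let $k$ be an uncountable field and $A$ be a finitely generated $k$-algebra which is a domain of finite Gelfand--Kirillov dimension. Then its Ore ring of fractions $Q(A)$ either satisfies {\rm(F)} or is algebraic over its center. It satisfies {\rm(F)} in each of the following cases.
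\begin{enumerate}[\rm(1)]
\item $A$ is primitive (for example, simple) and not algebraic over $k$.
\item $k$ is algebraically closed, $\GK A<4$, and $A$ satisfies no polynomial identity.
\end{enumerate}
\end{theo}

Both theorems come from a criterion in which transcendence degree does not appear. Its second part proves (GA) for every division ring with uncountable center in which some element has a commutative centralizer.

\begin{theo}\label{theo:centralizer}
Let $D$ be a finitely generated division ring with uncountable center $Z$ that does not satisfy {\rm(F)}. Let $C$ be the centralizer of a finite set of commuting elements of $D$.
\begin{enumerate}[\rm(1)]
\item If $C$ is algebraic over its center, then $D$ is algebraic over $Z$.
\item If $C$ is finite dimensional over its center, then $[D:Z]<\infty$.
\end{enumerate}
\end{theo}

The same method deals with left algebraicity itself. This was previously understood under a uniform bound on the degrees \cite{BDS}.

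\begin{theo}\label{theo:leftalgebraic}
Let $D$ be a finitely generated division ring with uncountable center $Z$. If $D$ is left algebraic over a subfield $K\supseteq Z$ of finite transcendence degree over $Z$, then $D$ is algebraic over $Z$.
\end{theo}

We do not obtain (GA) for all uncountable centers. Two cases remain. The first is the Kurosh problem over uncountable fields, which to our knowledge is open. The second is that of division rings in which no centralizer is as in Theorem~\ref{theo:centralizer}(1); all of these contain fields of infinite transcendence degree over the center.

\medskip

The strategy is as follows. If (F) fails, then $D$ is left algebraic over centralizers. Under our hypotheses it is then left algebraic over a commutative subfield $L$, and it remains so after central indeterminates are adjoined. Hence a row of the inverse of a generic matrix, with entries in a given finite dimensional subspace of $D$, has a denominator $P$ which is a polynomial over $L$. We show that $P$ is multiplicative, so that on this subspace it can play the role of a reduced norm. The conjugates of $L$ give rise to algebraic correspondences. Multiplicativity forces a finite set of irreducible factors of $P$ to be stable under them. Symmetric functions of the resulting finite orbits yield the central elements we need.

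Section~\ref{sec:prelim} collects known techniques in the form in which we use them. Section~\ref{sec:free} produces the free group algebras, by sharpening the criterion of \cite{BR2}. Section~\ref{sec:left} contains the main new argument. Theorems~\ref{theo:main}, \ref{theo:centralizer} and \ref{theo:leftalgebraic} are proved in Section~\ref{sec:finite}, and Theorem~\ref{theo:GK} in Section~\ref{sec:GK}.

\section{Centralizers, central indeterminates and left algebraicity}\label{sec:prelim}

Throughout, $D$ is a division ring with center $Z$, and $C_D(S)$ is the centralizer of a subset $S$. Subrings contain $1$. An element $x\in D$ is identified with the scalar matrix $xI$ when convenient. Involutions are allowed to act nontrivially on $Z$.

\subsection{On centralizers}

The following is a version of the classical lemma of Artin and Whaples.

\begin{lem}\label{lem:AW}
Let $T$ be a subring of $D$. Let $\bb$ be a column whose entries $b_1,\dotsc,b_n\in D$ are left linearly independent over $C_D(T)$.
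\begin{enumerate}[\rm(1)]
\item If $d_1,\dotsc,d_n\in D$ and $\sum_i d_ixb_i=0$ for all $x\in T$, then every $d_i$ is zero.
\item There exist $x_1=1,x_2,\dotsc,x_n\in T$ such that the matrix with columns $x_1\bb,\dotsc,x_n\bb$ is invertible over $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (1) fails, and take a nonzero row $(d_i)$ as in (1) with minimal support. We may assume that one of its entries is $1$. For $x'\in T$, the row $(d_ix'-x'd_i)$ has the same property and smaller support, so it is zero. Hence $d_i\in C_D(T)$, and $x=1$ gives a contradiction.

By (1), the columns $x\bb$, $x\in T$, span the right $D$-space $D^n$. This proves (2).
\end{proof}

\subsection{On central indeterminates}

For a finite family $t=(t_1,\dotsc,t_m)$ of central indeterminates, $D(t)$ is the Ore ring of fractions of $D[t]$. An involution of $D$ is always extended to $D(t)$ by $t_i^*=t_i$.

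\begin{lem}\label{lem:indeterminates}
The following statements hold.
\begin{enumerate}[\rm(1)]
\item If $S\subseteq D$, then $C_{D(t)}(S)=C_D(S)(t)$. In particular, the center of $D(t)$ is $Z(t)$.
\item Let $f_1,\dotsc,f_n$ be rows, possibly infinite, with entries in $D[t]$. If they are left linearly dependent over $D(t)$, then $f_1(\tau),\dotsc,f_n(\tau)$ are left linearly dependent over $D$ for every $\tau\in Z^m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $m=1$. Each element of $D(t)$ has a unique expression $q^{-1}p$ with $p,q\in D[t]$ and $q$ monic of least degree. If conjugation by an element of $D$ fixes $q^{-1}p$, then it fixes $p$ and $q$.

(2) Take a dependence relation with coefficients in $D[t]$. Divide the coefficients by the largest power of $t_m-\tau_m$ that divides them all, and set $t_m=\tau_m$. Repeat with the other variables.
\end{proof}

We need the following form of the Magnus embedding. It is the case of the $t_0$-adic valuation in S\'anchez's theorem \cite[Theorem~3.2]{S1}, which is restated in \cite[Section~2.3]{S2}.

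\begin{theo}\label{theo:Magnus}
Suppose that two elements $y_1,y_2$ of a division ring $E$ freely generate a free algebra over the prime field. Then $1+t_0y_1$ and $1+t_0y_2$ freely generate a free group algebra over the center of $E(t_0)$. \qed
\end{theo}

The next specialization argument goes back to \cite{GS}, \cite{Re} and \cite{BR2}.

\begin{lem}\label{lem:specialization}
Let $Z$ be uncountable. Suppose that $y_1,y_2\in D(t)$ freely generate a free algebra over the prime field. Then $D$ contains a free group $Z$-algebra of rank two. If $D$ has an involution and $y_1,y_2$ are symmetric, then its free generators can be chosen symmetric.
\end{lem}

\begin{proof}
By Theorem~\ref{theo:Magnus} and induction on the number of indeterminates, it is enough to treat the following situation. There is a single indeterminate $t$, and $u,v\in D(t)$ freely generate a free group $Z(t)$-algebra. They are symmetric if an involution is given.

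For $\tau\in Z$, embed $D(t)$ in $D((t-\tau))$. A nonzero polynomial has finitely many central roots. Hence each element of $D(t)$ lies in $D[[t-\tau]]$ for all but finitely many $\tau$, and can then be evaluated at $\tau$.

Let $w_1,\dotsc,w_n$ be distinct reduced group words in $u,v$. By Lemma~\ref{lem:AW}(2), applied in $D(t)$ with $T=D(t)$, some matrix $(x_jw_i)$ is invertible. For all but finitely many $\tau$, the elements $u^{\pm1}$, $v^{\pm1}$, $x_j$ and the entries of the inverse matrix can be evaluated at $\tau$. Then $(x_j(\tau)w_i(\tau))$ is invertible, so the $w_i(\tau)$ are linearly independent over $Z$.

There are countably many finite sets of words. Thus $u(\tau),v(\tau)$ freely generate a free group $Z$-algebra for all but countably many $\tau$. An involution fixes uncountably many $\tau\in Z$, and it commutes with evaluation at these.
\end{proof}

\subsection{On left algebraicity}

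Let $E$ be a division subring of $D$. We say that $D$ is \emph{stably left algebraic} over $E$ if, for every finite family $t$, each element of $D(t)$ has the form $q^{-1}p$ with $0\ne q\in E[t]$ and $p\in D[t]$. Parts (1)--(3) below follow ideas in \cite[Section~3]{BR2}, and (4) is Amitsur's argument \cite{Am}.

\begin{lem}\label{lem:stable}
The following statements hold.
\begin{enumerate}[\rm(1)]
\item If $D$ is stably left algebraic over $E$, then it is left algebraic over $E$.
\item If, for every $t$, each element of $D[t]$ is left algebraic over $E(t)$, then $D$ is stably left algebraic over $E$.
\item Being stably left algebraic is transitive.
\item If $Z$ is uncountable and $D$ is left algebraic over a subfield $L\supseteq Z$, then $D$ is stably left algebraic over $L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x\in D$ and write $(t-x)^{-1}=q^{-1}p$, with $q=\sum q_it^i\in E[t]$. From $q=p\,(t-x)$ we get $\sum q_ix^i=0$.

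(2) Let $0\neq X\in D[t]$. Clearing denominators on the left and cancelling a power of $X$ on the right, we obtain $\sum q_iX^i=0$ with $q_i\in E[t]$ and $q_0\ne0$. Thus $X^{-1}\in q_0^{-1}D[t]$.

(3) Apply the definition to $q^{-1}\in E(t)$.

(4) Let $X\in D[t]$, and view $D[t]$ as a free left $L[t]$-module. If $X$ is not left algebraic over $L(t)$, then for every $n$ the matrix of coordinates of $1,X,\dotsc,X^n$ has a nonzero minor of order $n+1$. As $Z$ is uncountable, there is $\tau\in Z^m$ at which none of these countably many polynomials vanishes. Then $X(\tau)$ is not left algebraic over $L$, a contradiction. Now use (2).
\end{proof}

\section{Free group algebras in division rings which are not left algebraic over a centralizer}\label{sec:free}

Bell and Rogalski found a free algebra in any division algebra over an uncountable field that is neither left nor right algebraic over the centralizer of an element, under an extra hypothesis in positive characteristic \cite[Theorem~1.1]{BR2}. We need a version that is one-sided, holds in every characteristic and gives symmetric generators.

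The first lemma adapts the usual proof of the linear independence of iterated integrals, as in \cite{DDMS}. It is in the spirit of the criteria of \cite{ML1} and \cite{BR1}.

Let $E$ be a division ring, $(a_i)_{i\in I}$ be a family in $E$ and $s$ be a central indeterminate. Set $x_i=(s-a_i)^{-1}$. For a word $w=i_1\dotsm i_n$ in the alphabet $I$, set $x_w=x_{i_1}\dotsm x_{i_n}$ and, if $n\geq1$, $a_w=a_{i_1}$. Call $w$ \emph{good} if $n\ge1$ and none of the equations
\[
a_{i_l}y-ya_{i_{l+1}}=1\qquad(1\le l<n)
\]
has a solution $y\in E$.

\begin{lem}\label{lem:words}
Let $\mathcal L$ be a set of words which is closed under deletion of the first letter. Suppose that $a_i$ and $a_j$ are not conjugate in $E$ whenever $i\ne j$ and $iv,jv\in\mathcal L$ for some, possibly empty, word $v$. If
\begin{equation}\label{eq:relation}
\sum_{w\in\mathcal L,\ 1\le|w|\le n}d_wx_w\in E[s],\qquad d_w\in E,
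\end{equation}
then $d_w=0$ for every good word $w$ of length $n$.
\end{lem}

\begin{proof}
We use induction on $n$, and set $d_w=0$ for words not occurring in \eqref{eq:relation}. Suppose that the assertion fails for a good word $w_0=iv$ of length $n$. Among the relations \eqref{eq:relation} with $d_{w_0}=1$, choose one with the fewest nonzero coefficients in length $n$.

Multiply it on the left by $s-a_i$. Since $sx_{jw}=a_jx_{jw}+x_w$, we get another relation \eqref{eq:relation}, with coefficients
\[
d'_w=d_wa_w-a_id_w+\sum_j d_{jw}.
\]
We have $d'_{w_0}=0$. Also, if $|w|=n$ and $d_w=0$, then $d'_w=0$. If some $d'_w$ with $|w|=n$ were nonzero, subtracting a left multiple of the new relation from the old one would contradict minimality. Therefore $d_wa_w=a_id_w$ whenever $|w|=n$. By the hypothesis on $\mathcal L$, it follows that $d_{jv}=0$ for $j\ne i$.

If $n=1$, the relation now says that $x_i\in E[s]$, which is false. If $n>1$, the new relation involves only words of length at most $n-1$, and $v$ is good. By induction $d'_v=0$. That is, $a_id_v-d_va_v=1$, which is impossible because $w_0$ is good.
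\end{proof}

\begin{prop}\label{prop:free}
Let $a,c\in D$, and suppose that $c$ is not left algebraic over $C_D(a)$. Then the division ring obtained from $D$ by adjoining nine central indeterminates contains two elements that freely generate a free algebra over the prime field. They can be chosen symmetric for any given involution of $D$.
\end{prop}

\begin{proof}
Let $E=D(t_1,\dotsc,t_4,\lambda_1,\dotsc,\lambda_4)$ and
\[
a_i=\lambda_i+a+t_i(c-a),\qquad i=1,\dotsc,4.
\]

\underline{Claim}: If $i\ne j$, the equation $a_iy-ya_j=1$ has no solution in $E$.

Permutations of the indices induce automorphisms of $E$, so we may take $(i,j)=(1,2)$. Write $E=E_0(\lambda_1)\subseteq E_0((\lambda_1^{-1}))$, where $E_0$ is generated by $D$ and the other indeterminates. Put $\Theta(y)=(a_1-\lambda_1)y-ya_2$. The equation is $(\lambda_1+\Theta)(y)=1$. Its only solution in the series ring is
\[
y=\sum_{n\geq0}(-1)^n\Theta^n(1)\lambda_1^{-n-1}.
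\]
Suppose that $y\in E$. Then $qy\in E_0[\lambda_1]$ for some nonzero $q\in E_0[\lambda_1]$, say of degree $n$. Looking at the negative powers of $\lambda_1$, we see that the rows $(\Theta^{i+j}(1))_{j\geq0}$, $i=0,\dotsc,n$, are left linearly dependent over $E_0$.

Apply Lemma~\ref{lem:indeterminates}(2) at a point with $t_1=0$, $t_2=1$ and $\lambda_2=0$. With $\theta(y)=ay-yc$ and $b_i=\theta^i(1)$, we obtain $d_0,\dotsc,d_n\in D$, not all zero, such that
\[
\sum_i d_i\theta^j(b_i)=0\qquad\text{for all }j\geq0.
\]
Left multiplication by $a$ is the sum of two commuting operators, namely $\theta$ and right multiplication by $c$. The binomial formula therefore gives $\sum_i d_ia^jb_i=0$ for all $j\geq0$. By Lemma~\ref{lem:AW}(1), the $b_i$ are left linearly dependent over $C_D(a)$. But $b_i\in(-1)^ic^i+\sum_{l<i}C_D(a)c^l$. Hence $c$ is left algebraic over $C_D(a)$. This contradiction proves the claim.

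\medskip

Suppose that an involution is given. Add letters $\bar1,\dotsc,\bar4$ with $a_{\bar\imath}=a_i^*$, so that $x_{\bar\imath}=x_i^*$. The elements
\[
y_1=x_1x_2+x_{\bar2}x_{\bar1},\qquad y_2=x_3x_4+x_{\bar4}x_{\bar3}
\]
of $E(s)$ are symmetric. Let $\mathcal L$ consist of the terminal segments of the concatenations of the blocks $12$, $\bar2\bar1$, $34$, $\bar4\bar3$.

Let $iv,jv\in\mathcal L$. If $|v|$ is odd, then $i=j$, because a block is determined by its second letter. If $|v|$ is even, then $i,j\in\{2,\bar1,4,\bar3\}$. The four corresponding elements of $E$ are pairwise nonconjugate, since conjugate elements have the same degree in each $\lambda_l$. Thus Lemma~\ref{lem:words} applies.

The expansion of a monomial of degree $n\geq1$ in $y_1,y_2$ contains exactly one word without bars. This word has length $2n$, determines the monomial, and is good by the claim. So in a polynomial relation of degree $n$ between $y_1$ and $y_2$, all coefficients of degree $n$ vanish. Hence there is no nontrivial relation.

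If no involution is given, omit the barred letters and the terms containing them.
\end{proof}

\begin{coro}\label{coro:centralizers}
Suppose that $Z$ is uncountable and that $D$ does not satisfy {\rm(F)}. Then $D$ is stably left algebraic over $C_D(S)$ for every finite set $S$ of commuting elements.
\end{coro}

\begin{proof}
Apply Proposition~\ref{prop:free} to $D(t)$, and use Lemmas~\ref{lem:indeterminates}(1) and \ref{lem:specialization}. It follows that $D(t)$ is left algebraic over $C_D(a)(t)$ for every $t$ and every $a\in D$.

Let $S=\{a_1,\dotsc,a_d\}$, where we may assume that $0\notin S$. Set $C_0=D$ and $C_j=C_D(a_1,\dotsc,a_j)$. Let $c\in C_j[t]$, and consider its monic left equation of least degree over $C_D(a_{j+1})(t)$. For $i\le j$, conjugation by $a_i$ fixes $c$ and preserves $C_D(a_{j+1})(t)$. By uniqueness, it fixes the coefficients of the equation. These therefore lie in $C_{j+1}(t)$. The result follows from Lemma~\ref{lem:stable}(2),(3).
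\end{proof}

\section{Division rings which are left algebraic over a subfield}\label{sec:left}

In this section the cardinality of $Z$ plays no role. We fix a finite set $S=\{a_1,\dotsc,a_d\}$ of commuting elements of $D$, and put
\[
C=C_D(S),\qquad L=C_D(C).
\]
As $S\subseteq C$, the field $L$ is the center of $C$. It contains $Z$ and $S$. \emph{We assume throughout the section that $D$ is stably left algebraic over $L$.} Our aim is the following result.

\begin{theo}\label{theo:key}
Let $B$ be a finite subset of $D$, and $R$ be the division subring generated by $C\cup B$. Then $R$ is algebraic over its center. If $[C:L]<\infty$, then $R$ is finite dimensional over its center.
\end{theo}

\subsection{On inner homomorphisms and their characters}

We call a ring homomorphism $\varphi\colon L\to M_n(L)$ \emph{inner} if there is $g\in GL_n(D)$ such that $\varphi(x)=gxg^{-1}$ for all $x\in L$.

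If $\rho$ is a homomorphism from $L$ to a matrix ring, $\rho\circ\varphi$ denotes the homomorphism obtained by applying $\rho$ to the entries of $\varphi(x)$. This composition is associative. Direct sums of inner homomorphisms are inner. So are compositions: if $\psi(x)=g'xg'^{-1}$, then $\psi\circ\varphi$ is conjugation by $\operatorname{diag}(g',\dotsc,g')(g\otimes I)$.

\begin{lem}\label{lem:inner}
The following statements hold.
\begin{enumerate}[\rm(1)]
\item Let $g\in GL_n(D)$. A matrix over $D$ that commutes with $gSg^{-1}$ commutes with $gLg^{-1}$.
\item Every finite subset of $D$ lies in a nonzero finite dimensional left $L$-subspace $M$ with $ML\subseteq M$ and with the following property. If $\bb$ is a column formed by a basis of $M$, there is an inner homomorphism $\varphi$ such that $\bb x=\varphi(x)\bb$ for all $x\in L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The centralizer of $S$ in $M_n(D)$ is $M_n(C)$, which commutes with $L$.

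(2) If $0\neq b\in D$, then $ba_ib^{-1}$ is left algebraic over $L$, so $\sum_jLba_i^j$ is finite dimensional. Thus the right multiplications by the $a_i$ are commuting, locally finite, left $L$-linear operators on $D$. The given set therefore lies in a nonzero finite dimensional $L$-subspace $M$ that is stable under all of them. Write $\bb a_i=\Phi_i\bb$ with $\Phi_i\in M_n(L)$.

Since $C_D(C)=L$, Lemma~\ref{lem:AW}(2) gives $g\in GL_n(D)$ with columns $\bb,c_2\bb,\dotsc,c_n\bb$, where $c_j\in C$. The $c_j$ commute with the entries of $\Phi_i$. Hence $\Phi_ig=ga_i$.

Put $\varphi(x)=gxg^{-1}$ for $x\in L$. For $c\in C$, the scalar matrix $c$ commutes with every $\Phi_i=\varphi(a_i)$. By (1), it commutes with $\varphi(x)$. So the entries of $\varphi(x)$ lie in $C_D(C)=L$. The first column of the equality $gx=\varphi(x)g$ is $\bb x=\varphi(x)\bb$.
\end{proof}

Let $\Omega$ be an algebraic closure of $L$. Any ring homomorphism $\rho\colon L\to M_n(\Omega)$ can be put in triangular form. Its diagonal entries are then field embeddings $L\to\Omega$, which we call the \emph{characters} of $\rho$. Each character is afforded both by a common eigencolumn and by a common eigenrow of $\rho(L)$. Triangularizing $\rho$ shows that, for $\varphi\colon L\to M_r(L)$,
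\begin{equation}\label{eq:characters}
\{\text{characters of }\rho\circ\varphi\}=\bigcup_{h\text{ character of }\rho}\{\text{characters of }h\circ\varphi\}.
\end{equation}
Let $H$ be the set of all characters of inner homomorphisms. Its elements are $Z$-linear.

\begin{lem}\label{lem:characters}
The following statements hold.
\begin{enumerate}[\rm(1)]
\item If $h,h'\in H$ agree on $S$, then $h=h'$.
\item If $h\in H$ and $\varphi$ is inner, then the characters of $h\circ\varphi$ belong to $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Taking a direct sum, we may assume that $h$ and $h'$ are characters of the same inner homomorphism $\psi\colon L\to M_n(L)$. Let $N\in M_n(\Omega)$ be the product of an eigencolumn for $h$ and an eigenrow for $h'$. Then $N\neq0$, and
\[
\psi(x)N=h(x)N,\qquad N\psi(x)=h'(x)N\qquad(x\in L).
\]
So $N$ commutes with $\psi(S)$. The centralizer of $\psi(S)$ in $M_n(\Omega)$ is defined by linear equations over $L$, hence it is spanned by matrices over $L$. By Lemma~\ref{lem:inner}(1), $N$ commutes with $\psi(L)$. Therefore $h=h'$.

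(2) This follows from \eqref{eq:characters}, because compositions of inner homomorphisms are inner.
\end{proof}

\subsection{A substitute for the reduced norm}

Let $F$ be a field extension of $L$. Regarding $D$ as a left $L$-space, form the $F$-space $F\otimes_LD$. It is a right module over $F\otimes_ZD$, by $(f\otimes u)(f'\otimes x)=ff'\otimes ux$. We call a matrix $y\in M_r(F\otimes_ZD)$ \emph{singular} if it annihilates a nonzero row in $(F\otimes_LD)^r$. This property does not change when $F$ is enlarged. If $yy'$ is singular, then so is $y$ or $y'$.

Fix $r\geq1$ and a finite dimensional $Z$-subspace $V$ of $D$ containing $1$. Let $W\supseteq V$ be the $Z$-span of the products of two elements of $V$. Choose a $Z$-basis $e_1,\dotsc,e_m$ of $M_r(W)$. A polynomial in $L[t_1,\dotsc,t_m]$ can then be evaluated at any matrix $y=\sum y_\nu\otimes e_\nu\in M_r(F\otimes_ZW)$, by setting $t_\nu=y_\nu$.

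\begin{prop}\label{prop:norm}
There is $P\in L[t]$ with the following properties, for every field extension $F$ of $L$.
\begin{enumerate}[\rm(1)]
\item $P(I)=1$ and $P(0)=0$.
\item If $y\in M_r(F\otimes_ZW)$ and $P(y)=0$, then $y$ is singular.
\item If $y,y'\in M_r(F\otimes_ZV)$, then $P(yy')=P(y)P(y')$.
\end{enumerate}
\end{prop}

\begin{proof}
The generic matrix $X=\sum t_\nu e_\nu$ specializes to $I$. By Lemma~\ref{lem:indeterminates}(2), it is invertible over $D(t)$. Let $u=(1,0,\dotsc,0)$. Since $D$ is stably left algebraic over $L$, the entries of $uX^{-1}$ have a common left denominator in the commutative ring $L[t]$. Thus
\begin{equation}\label{eq:denominator}
pX=Pu,\qquad p\in D[t]^r,\quad 0\ne P\in L[t].
\end{equation}
Choose $P$ of least degree. Then no irreducible factor of $P$ divides $p$ in the free $L[t]$-module $D[t]^r=L[t]\otimes_LD^r$.

Let $U\subseteq D^r$ be the left $L$-span of the coefficients of $p$. It is finite dimensional. So the condition that $y$ annihilate a nonzero element of $F\otimes_LU$ is given by the vanishing of certain minors, which belong to $L[t]$. Let $Q$ be an irreducible factor of $P$, and let $y$ be the generic point of $Q=0$, with coordinates in the field of fractions of $L[t]/(Q)$. Then $p(y)\neq0$, and $p(y)y=0$ by \eqref{eq:denominator}. Hence $Q$ divides all those minors. This proves (2).

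In particular $P(I)\ne0$, and we rescale so that $P(I)=1$. Setting $t=0$ in \eqref{eq:denominator} gives $P(0)=0$. This proves (1).

For (3), let $X'$ and $X''$ be generic matrices of $M_r(V)$ in disjoint sets of indeterminates $t'$ and $t''$. Both specialize to $I$, so neither is singular, by Lemma~\ref{lem:indeterminates}(2). The polynomial $P(X'X'')\in L[t',t'']$ is nonzero. Let $Q$ be one of its irreducible factors, and let $(y',y'')$ be the generic point of $Q=0$. By (2), $y'y''$ is singular.

If $Q$ involves a variable from $t''$, then the variables $t'$ remain algebraically independent modulo $Q$. In that case $y'$ is obtained from $X'$ by extending scalars, and is not singular. Likewise, if $Q$ involves a variable from $t'$, then $y''$ is not singular. So $Q$ cannot involve variables from both sets. Consequently
\[
P(X'X'')=P'(t')P''(t'')
\]
for some polynomials $P',P''$. Substituting $I$ for $X'$, for $X''$, and for both, we obtain $P(X'X'')=P(X')P(X'')$.
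\end{proof}

\subsection{Construction of central elements}

The next proposition is where the two previous subsections are combined.

\begin{prop}\label{prop:finite}
Let $\varphi\colon L\to M_r(L)$ be inner. There is a finite nonempty set $H_0\subseteq H$ such that, for each $h\in H_0$, all characters of $h\circ\varphi$ lie in $H_0$.
\end{prop}

\begin{proof}
Write $\varphi(x)=gxg^{-1}$. Let $V_0\subseteq L$ be the $Z$-span of $1$, $S$ and the entries of the matrices $\varphi(a_i)$. Let $V$ be spanned by $V_0$ and the entries of $g$, and take $P$ as in Proposition~\ref{prop:norm}. For a field $F\supseteq\Omega$, extend each $h\in H$ to an $F$-linear map $F\otimes_ZV_0\to F$, and apply it to matrices entrywise.

Suppose that $y\in M_r(F\otimes_ZV_0)$ is singular. Then it annihilates a nonzero row in $(F\otimes_LM)^r$, for some $M$ as in Lemma~\ref{lem:inner}(2). The space $F\otimes_LM$ has a complete flag stable under right multiplication by $L$, and $L$ acts on the successive quotients through elements $h\in H$. On the $r$-th powers of these quotients, $y$ acts as the matrices $h(y)$. Hence $\det h(y)=0$ for some $h\in H$.

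Each function $y\mapsto\det h(y)$ is an irreducible polynomial on $M_r(\Omega\otimes_ZV_0)$, being the determinant composed with a surjective linear map. Restrict $P$ to this space. Apply Proposition~\ref{prop:norm}(2) and the previous paragraph to the generic point of each irreducible factor of the restriction. It follows that
\begin{equation}\label{eq:factorization}
P(y)=\prod_{h\in H_0}\det h(y)^{m(h)}\qquad\text{for }y\in M_r(F\otimes_ZV_0),
\end{equation}
where $H_0\subseteq H$ is finite and the $m(h)$ are positive integers. There is no constant factor because $P(I)=1$, and $H_0\neq\emptyset$ because $P(0)=0$.

Now let $F=\Omega(\xi_0,\dotsc,\xi_d)$ be a field of rational functions, and put
\[
x=\xi_0\otimes1+\sum_i\xi_i\otimes a_i,\qquad y=\xi_0\otimes I+\sum_i\xi_i\otimes\varphi(a_i).
\]
Then $yg=g\,(xI)$. As $g$ is invertible, it is not singular, so $P(g)\ne0$. Proposition~\ref{prop:norm}(3) gives $P(y)=P(xI)$. By \eqref{eq:factorization},
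\[
\prod_{h\in H_0}\det h(y)^{m(h)}=\prod_{h\in H_0}\Bigl(\xi_0+\sum_i\xi_ih(a_i)\Bigr)^{rm(h)}.
\]
Let $h\in H_0$ and let $h'$ be a character of $h\circ\varphi$. Then $\xi_0+\sum_i\xi_ih'(a_i)$ divides $\det h(y)$. By unique factorization, $h'$ agrees on $S$ with an element of $H_0$. Lemma~\ref{lem:characters} shows that $h'\in H_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:key}]
The center $Z'$ of $R$ consists of the elements of $L$ that commute with $B$. We first show that each $a\in S$ is algebraic over $Z'$.

Choose $M\supseteq B$ and $\varphi\colon L\to M_r(L)$ as in Lemma~\ref{lem:inner}(2). Let $\varphi^j$ be the $j$-fold composition of $\varphi$, with $\varphi^0$ the identity of $L$. Let $\Sigma\subseteq\Omega$ be the set of eigenvalues of all the matrices $\varphi^j(a)$, $j\geq0$. Note that $a\in\Sigma$. Every embedding $h\colon L\to\Omega$ extends to an embedding $\tilde h\colon\Omega\to\Omega$, which carries the eigenvalues of $\varphi^j(a)$ to those of $h(\varphi^j(a))$.

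Take $H_0$ as in Proposition~\ref{prop:finite} and $h_0\in H_0$. By \eqref{eq:characters} and induction, all characters of all the $h_0\circ\varphi^j$ lie in $H_0$. Hence $\tilde h_0(\Sigma)\subseteq\{h(a):h\in H_0\}$, and $\Sigma$ is finite. It is also stable under $\operatorname{Aut}(\Omega/L)$. Therefore
\[
\chi(\lambda)=\prod_{\alpha\in\Sigma}(\lambda-\alpha)^q\in L[\lambda],
\]
where $q=1$ in characteristic zero and $q$ is a suitable power of the characteristic otherwise.

Let $h$ be a character of $\varphi$. By \eqref{eq:characters}, the eigenvalues of $h(\varphi^j(a))$ are eigenvalues of $\varphi^{j+1}(a)$. Thus $\tilde h(\Sigma)\subseteq\Sigma$. Since $\Sigma$ is finite, $\tilde h$ permutes it. So $h$ fixes every coefficient $z$ of $\chi$.

It follows that $\varphi(z)-zI$ is nilpotent. This is the matrix of the derivation $\delta(u)=uz-zu$ acting on the left $L$-space $M$. Hence $\delta^r(M)=0$. We distinguish two cases.

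Suppose that the characteristic is $p>0$, and choose $p^e\geq r$. For $u\in M$ we have $uz^{p^e}-z^{p^e}u=\delta^{p^e}(u)=0$. So $z^{p^e}\in Z'$, and $a$ is a root of $\chi^{p^e}\in Z'[\lambda]$.

Suppose that the characteristic is zero. If $\delta(M)\neq0$, there is $u\in M$ with $\delta(u)\ne0$ and $\delta^2(u)=0$. Then $v=\delta(u)^{-1}u$ satisfies $\delta(v)=1$, and so $\delta(v^n)=nv^{n-1}$. Apply $\delta$, which vanishes on $L$, to the monic left equation of least degree of $v$ over $L$. This gives a nontrivial equation of smaller degree, which is impossible. Therefore $z\in Z'$, and $a$ is a root of $\chi\in Z'[\lambda]$.

\medskip

We have shown that $K=Z'(S)$ is a finite extension of $Z'$. Its centralizer in $R$ is $C$. By the double centralizer theorem \cite[\S15]{Lam},
\[
[R:C]=[K:Z']<\infty\qquad\text{and}\qquad L=C_R(C)=K.
\]
For $x\in R$, the space $\sum_iLx^i$ is finite dimensional over $L$, hence over $Z'$. So $x$ is algebraic over $Z'$. Finally, if $[C:L]<\infty$, then $[R:Z']=[R:C][C:L][L:Z']<\infty$.
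\end{proof}

\section{Free group algebras in division rings of finite transcendence degree}\label{sec:finite}

We can now deduce three of the theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{theo:centralizer}]
Let $L\supseteq Z$ be the center of $C$. In both cases $C$ is algebraic over $L$. By Lemma~\ref{lem:stable}(4), applied to the division ring $C$, it is stably left algebraic over $L$. By Corollary~\ref{coro:centralizers} and Lemma~\ref{lem:stable}(3), so is $D$. Apply Theorem~\ref{theo:key} with $B$ a finite generating set of $D$ over $Z$. Then $R=D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:leftalgebraic}]
Let $S$ be a transcendence basis of $K$ over $Z$. Each $x\in D$ is left algebraic over a finite extension $K'$ of $Z(S)$. Then $\sum_iK'x^i$ is finite dimensional over $Z(S)$, so $x$ is left algebraic over $Z(S)$. Hence $D$ is left algebraic over the center $L\supseteq Z(S)$ of $C_D(S)$. By Lemma~\ref{lem:stable}(4), Theorem~\ref{theo:key} applies, and we take $B$ as before.
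\end{proof}

For the last assertion of Theorem~\ref{theo:main}, we need an extension of Tsen's theorem to algebraic division rings. The proof is a standard Sylow argument, and the statement may well be known.

\begin{prop}\label{prop:Tsen}
Let $D$ be algebraic over its uncountable center $Z$. If every finite extension of $Z$ has trivial Brauer group, then $D=Z$.
\end{prop}

\begin{proof}
For a finite extension $F$ of $Z$, the ring $D\otimes_ZF$ is simple artinian with center $F$. Its length $\ell(F)$ divides $[F:Z]$, as one sees by counting dimensions over $D$. It is algebraic over $F$, since algebraic algebras over uncountable fields remain algebraic under extension of scalars \cite{Am}.

Suppose that $D\ne Z$. By the Noether--Jacobson theorem \cite[\S15]{Lam}, there is a separable element $a\in D\setminus Z$. Let $n$ be its degree, $p$ a prime divisor of $n$, and $E$ the Galois closure of $Z(a)/Z$. The $n$ primitive idempotents of $Z(a)\otimes_ZE$ are permuted transitively by $\operatorname{Gal}(E/Z)$. Hence $n$ divides $\ell(E)$.

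If $F_0$ is the fixed field of a Sylow $p$-subgroup, then $p$ does not divide $\ell(F_0)$. The extension $E/F_0$ is a tower of cyclic extensions of degree $p$. Thus $\ell(F)\ne\ell(F')$ for one of its steps $F\subset F'$.

Write $D\otimes_ZF=M_{\ell(F)}(D_1)$ with $D_1$ a division ring. Then $D_1\otimes_FF'$ has length $p$. Its simple module has dimension one over $D_1$, so $F'$ embeds in $D_1$ over $F$. By the Skolem--Noether theorem, conjugation by some $b\in D_1$ induces a generator of $\operatorname{Gal}(F'/F)$. As $b$ is algebraic over $F$, the ring $\sum_iF'b^i$ is a noncommutative division ring of finite dimension over $Z$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Clearly (3) implies (2), and (2) implies (1).

There is a finite set $S$ of commuting elements such that $C_D(S)$ is algebraic over $Z(S)$. Otherwise we could choose, one at a time, infinitely many commuting elements that are algebraically independent over $Z$. The field $Z(S)$ is central in $C_D(S)$. So (1) implies (3) by Theorem~\ref{theo:centralizer}(1).

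If $Z$ has transcendence degree at most one over an algebraically closed field, then its finite extensions have trivial Brauer group, by Tsen's theorem. By Proposition~\ref{prop:Tsen}, (1) then holds unless $D=Z$.
\end{proof}

\section{Free group algebras in the Ore ring of fractions of domains of finite Gelfand--Kirillov dimension}\label{sec:GK}

A domain of finite Gelfand--Kirillov dimension is an Ore domain \cite[Proposition~4.13]{KL}. We use two known bounds, the first due to Bell \cite{Be} and the second to Smith and Zhang \cite{SZ}.

\begin{theo}\label{theo:bounds}
Let $A$ be a finitely generated algebra over a field $k$. Suppose that $A$ is an Ore domain that satisfies no polynomial identity.
\begin{enumerate}[\rm(1)]
\item Every subfield of $Q(A)$ containing $k$ has transcendence degree at most $\GK A-1$ over $k$.
\item The center of $Q(A)$ has transcendence degree at most $\GK A-2$ over $k$. \qed
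\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:GK}]
The division ring $Q(A)$ is finitely generated, and its center $Z\supseteq k$ is uncountable. If $A$ satisfies a polynomial identity, then $[Q(A):Z]<\infty$ by Posner's theorem. Otherwise $Q(A)$ has finite transcendence degree, by Theorem~\ref{theo:bounds}(1), and Theorem~\ref{theo:main} applies. This proves the first assertion.

(1) Let $M$ be a faithful simple $A$-module, say a left module. For $z\in Z$, the set $J=\{x\in A:zx\in A\}$ is a nonzero ideal of $A$. Thus $JM=M$, and no nonzero element of $M$ is annihilated by $J$. It follows that
\[
\sum x_im_i\longmapsto\sum(zx_i)m_i\qquad(x_i\in J,\ m_i\in M)
\]
is a well defined endomorphism of $M$. In this way $Z$ embeds in $\operatorname{End}_A(M)$, which has at most countable dimension over $k$. Since $k$ is uncountable, $Z$ is algebraic over $k$. As $A$ is not algebraic over $k$, the division ring $Q(A)$ is not algebraic over $Z$. So it satisfies (F).

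(2) By Theorem~\ref{theo:bounds}(2), $Z$ has transcendence degree at most one over $k$. Since $Q(A)$ is not commutative, the last assertion of Theorem~\ref{theo:main} applies.
\end{proof}

\end{document}
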